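\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The additive constant in the extension of Moebius maps]{On the additive constant in the extension of Moebius maps between boundaries of CAT(-1) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Biswas, a Moebius homeomorphism between the boundaries of proper, geodesically complete CAT(-1) spaces extends to a $(1,\log 2)$-quasi-isometry. We show that the constant $\log 2$ is not optimal. The circumcenter extension is always a $(1,\log 2-10^{-5})$-quasi-isometry, even if the spaces are not proper, and it is a $(1,\log\frac{2n}{n+1})$-quasi-isometry if the target has dimension at most $n$.

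\medskip

The uniform improvement depends on surjectivity. We show that every Moebius embedding $f:\partial X\to\partial Y$, with $X$ geodesically complete and $Y$ any complete CAT(-1) space, has a natural $(1,\log 2)$-quasi-isometric extension, and that in this generality $\log 2$ is the optimal constant for natural extensions.

\medskip

If naturality is given up, the error at large distances can be lowered to $\log\frac32$: every such embedding has an extension which changes $d(x,x')$ by at most $\log\frac32+8e^{-d(x,x')/2}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\medskip

The boundary of a CAT(-1) space carries a cross-ratio, and one would like to know how much of the space can be recovered from it. The question comes from marked length spectrum rigidity. Two closed manifolds with curvature at most $-1$ have the same marked length spectrum exactly when there is an equivariant map between the boundaries of their universal covers which is {\it Moebius}, that is, which preserves cross-ratios (see \cite[Section 5]{biswas15}). An isometric extension of this map would therefore generalize Otal's theorem on surfaces \cite{otal}. Bourdon \cite{bourdon96} showed that a Moebius embedding $\partial X\to\partial Y$ does extend isometrically if $X$ is a rank one symmetric space whose maximal sectional curvature is $-1$.

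\medskip

For general spaces, extensions are known to exist with an additive error. We call $F:X\to Y$ a {\it $(1,c)$-quasi-isometric embedding} if
$$
|d(F(x),F(x'))-d(x,x')|\leq c\qquad\hbox{for all }x,x'\in X,
$$
and a {\it $(1,c)$-quasi-isometry} if in addition its image is coarsely dense. Our starting point is the main result of \cite{biswas15}:

\medskip

\begin{theorem}\label{biswasthm} {\bf (Biswas)} If $X$ and $Y$ are proper, geodesically complete CAT(-1) spaces whose boundaries have at least four points, then every Moebius homeomorphism $\partial X\to\partial Y$ is the boundary map of a $(1,\log 2)$-quasi-isometry.
\end{theorem}

\medskip

In \cite{biswas24} this extension is shown to be canonical and locally $1/2$-H\"older, and is named the {\it circumcenter extension}. Smaller constants have been obtained for manifolds with pinched curvature $-b^2\leq K\leq -1$. The constant is at most $(1-1/b)\log 2$ by \cite{biswas24}, and Incerti-Medici \cite{incerti} obtained $\log\frac43$ in dimension two. Bi-Lipschitz extensions for pinched manifolds and isometric extensions for pinched surfaces are the subject of \cite{biswas17} and \cite{biswas18}. As far as we know, $\log 2$ has remained the best constant in the generality of Theorem \ref{biswasthm}.

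\medskip

In this article all CAT(-1) spaces are complete and have at least four boundary points, but they need not be proper. A space is {\it geodesically complete} if each geodesic segment lies in a bi-infinite geodesic. The {\it dimension} of a space is the supremum of the covering dimensions of its compact subsets, which equals its geometric dimension \cite{kleiner}. An extension $F$ of $f$ is {\it natural} if $F\circ g=g'\circ F$ whenever $g,g'$ are isometries of $X,Y$ with $f\circ g=g'\circ f$. Natural extensions are the ones relevant to the marked length spectrum, since they descend to quotients. We prove in section 4:

\medskip

\begin{theorem}\label{mainthm} Let $X,Y$ be geodesically complete CAT(-1) spaces and let $f:\partial X\to\partial Y$ be a Moebius homeomorphism. Then $f$ has a natural continuous extension $F:X\to Y$, with image $\frac12\log 3$-dense in $Y$, such that:

\smallskip

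\noindent (1) $F$ is a $(1,\log 2-10^{-5})$-quasi-isometry.

\smallskip

\noindent (2) If $Y$ has dimension at most $n$, then $F$ is a $(1,\log\frac{2n}{n+1})$-quasi-isometry.
\end{theorem}

\medskip

For proper spaces $F$ is the circumcenter extension. Part (2) gives an isometry for $n=1$, as in the theorem on trees in \cite{biswas15}, and for $n=2$ it gives the constant of \cite{incerti} without smoothness or a lower curvature bound. The constants in (2) tend to $\log 2$, and the point of (1) is that there is nevertheless a uniform gap. We have not optimized the number $10^{-5}$.

\medskip

The gap is a feature of homeomorphisms. For embeddings, the setting of Bourdon's theorem, the exact constant for natural extensions is $\log 2$. This is the content of the next two theorems, proved in sections 3 and 5. Here $\rho_x$ denotes the visual metric based at $x$.

\medskip

\begin{theorem}\label{embedthm} Let $X$ be a geodesically complete CAT(-1) space, $Y$ any CAT(-1) space, and $f:\partial X\to\partial Y$ a Moebius embedding. Then $f$ extends to a natural continuous $(1,\log 2)$-quasi-isometric embedding $F:X\to Y$. For every $x\in X$ the map $f:(\partial X,\rho_x)\to(\partial Y,\rho_{F(x)})$ is $\sqrt2$-bi-Lipschitz, and it is $\sqrt{2n/(n+1)}$-bi-Lipschitz if $Y$ has dimension at most $n$.
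\end{theorem}

\medskip

\begin{theorem}\label{sharpthm} Let $n\geq2$ and $0\leq c<\log\frac{2n}{n+1}$. There are a regular tree $X$ of finite valence, a proper, geodesically complete CAT(-1) space $Y$ of dimension $n$, and a Moebius embedding $f:\partial X\to\partial Y$ such that:

\smallskip

\noindent (1) No natural extension of $f$ is a $(1,c)$-quasi-isometric embedding.

\smallskip

\noindent (2) For some $x\in X$, there is no $y\in Y$ for which $f:(\partial X,\rho_x)\to(\partial Y,\rho_y)$ is $e^{c/2}$-bi-Lipschitz.

\smallskip

\noindent If $Y$ is not required to be geodesically complete, then $f$ can be taken to be a homeomorphism.
\end{theorem}

\medskip

In particular, part (1) of Theorem \ref{mainthm} becomes false if either the surjectivity of $f$ or the geodesic completeness of $Y$ is dropped. In these examples the error of a natural extension persists at arbitrarily large distances. By giving up naturality one can reduce the error at large distances considerably, in all dimensions and for embeddings as well. We prove in section 6:

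\medskip

\begin{theorem}\label{largethm} Let $X,Y,f$ be as in Theorem \ref{embedthm}. Then $f$ has an extension $\Phi:X\to Y$ such that for all $x,x'\in X$,
$$
|d(\Phi(x),\Phi(x'))-d(x,x')|\leq\log\frac32+8e^{-d(x,x')/2}.
$$
\end{theorem}

\medskip

The proofs use a function $D$ on $X\times Y$, which in the setting of Theorem \ref{biswasthm} is the distance between $f_*\rho_x$ and $\rho_y$ in the space of Moebius metrics introduced in \cite{biswas15}. As in \cite{biswas24}, the function $e^{D(x,\cdot)}$ is $\mathcal F(-1)$-convex in the sense of Alexander and Bishop \cite{alexanderbishop}, and $F(x)$ is its minimum point. This gives Theorem \ref{embedthm} quickly. The bound in terms of dimension is a version for horoballs of Jung's theorem, which for CAT($\kappa$) spaces is due to Lang and Schroeder \cite{langschroeder}.

\medskip

The new step in Theorem \ref{mainthm} uses the fact that for a homeomorphism $e^D$ is also convex in $x$. Since geodesics in $X$ can be prolonged, this convexity carries {\it lower} bounds for $D$ from one point to the points beyond it. Suppose $D(x_0,F(x_0))=\frac12\log2$. One such lower bound forces $F$ to map a certain ray from $x_0$ onto a ray in $Y$, so that the two rays stay within $\frac12\log 2$ of each other. A second one forces a geodesic of $Y$ with the same endpoint to stay at distance $\log 2$ from the first ray. This is impossible, because asymptotic rays in $Y$ converge to each other. Section 4 makes this argument quantitative.

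\medskip

We do not determine the optimal constant for homeomorphisms, and in particular we do not decide whether it is zero. Nor do we claim that the constant $\log\frac32$ in Theorem \ref{largethm} is optimal.

\medskip

\section{Busemann functions and convexity}

\medskip

\subsection{Definitions}

We use the following standard facts about a CAT(-1) space $X$. They can be found in \cite{bourdon95}, \cite{bourdon96}, and for spaces which are not proper in \cite{bridsonhaefliger}, \cite{dsu}.

\medskip

Each $p\in X$ is joined to each $\xi\in\partial X$ by a unique ray $[p,\xi)$, and distinct points $\xi,\eta\in\partial X$ are joined by a unique geodesic $(\xi\eta)$. The Busemann function is $B(\xi,p,q)=\lim_{a\to\xi}(d(p,a)-d(q,a))$. It satisfies $|B(\xi,p,q)|\leq d(p,q)$, and $B(\xi,p,q)=d(p,q)$ if $q\in[p,\xi)$. The Gromov product $(a|b)_p=\frac12(d(p,a)+d(p,b)-d(a,b))$ extends continuously to $X\cup\partial X$, and $\rho_p(\xi,\eta)=e^{-(\xi|\eta)_p}$ is a metric on $\partial X$, the visual metric. We have $\rho_p(\xi,\eta)\leq1$, with equality if $p\in(\xi\eta)$, and
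\begin{equation}\label{change}
\rho_q(\xi,\eta)^2=\rho_p(\xi,\eta)^2\,e^{B(\xi,p,q)}e^{B(\eta,p,q)}.
\end{equation}
Hence the cross-ratio $\rho_p(\xi,\eta)\rho_p(\xi',\eta')/(\rho_p(\xi,\eta')\rho_p(\xi',\eta))$ does not depend on $p$. A {\it Moebius embedding} is an injective map preserving it.

\medskip

We say that $\eta$ is an {\it antipode} of $\xi$ at $p$ if $p\in(\xi\eta)$. In a geodesically complete space every boundary point has an antipode at every point.

\medskip

From now on $X$ is geodesically complete and $f:\partial X\to\partial Y$ is a Moebius embedding. We put $Z=\partial X$ and identify $\xi\in Z$ with $f(\xi)$. Thus $[p,\xi)$ and $\rho_p$ make sense for $p$ in either space.

\medskip

\begin{lemma}\label{normalize} Let $o\in X$ and put $K(\xi,\eta)=\rho_o(\xi,\eta)^2$. There are positive functions $h_\xi$, $\xi\in Z$, on the disjoint union $X\sqcup Y$ such that $h_\xi(o)=1$, such that $h_\xi(p)/h_\xi(q)=e^{B(\xi,p,q)}$ whenever $p,q$ lie in the same space, and such that
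\begin{equation}\label{kernel}
K(\xi,\eta)=\rho_p(\xi,\eta)^2\,h_\xi(p)h_\eta(p)\qquad\hbox{for all }p\in X\sqcup Y.
\end{equation}
For $x\in X$ and $y\in Y$, the function $\xi\mapsto h_\xi(y)/h_\xi(x)$ is bounded and does not depend on $o$.
\end{lemma}

\medskip

\noindent{\bf Proof:} Fix $o'\in Y$. Since $\rho_o$ and $\rho_{o'}$ have the same cross-ratios on $Z$, there is a positive function $\lambda$ on $Z$ with $\rho_{o'}(\xi,\eta)^2=\lambda(\xi)\lambda(\eta)\rho_o(\xi,\eta)^2$. This is the Geometric Mean-Value Theorem of \cite[Section 2]{biswas15}, whose proof is purely algebraic. Put $h_\xi(x)=e^{B(\xi,x,o)}$ on $X$ and $h_\xi(y)=e^{B(\xi,y,o')}/\lambda(\xi)$ on $Y$. Then \eqref{kernel} follows from \eqref{change}.

\medskip

By \eqref{kernel}, the function $\phi(\xi)=h_\xi(y)/h_\xi(x)$ satisfies
\begin{equation}\label{ratio}
\rho_x(\xi,\eta)^2=\phi(\xi)\phi(\eta)\,\rho_y(\xi,\eta)^2.
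\end{equation}
Applied to the three pairs in a triple of distinct points, this determines $\phi$ from $\rho_x$ and $\rho_y$. Finally, fix $\eta\neq\eta'$ in $Z$. Then
$$
0<\rho_y(\eta,\eta')\leq\rho_y(\eta,\xi)+\rho_y(\xi,\eta')\leq\phi(\xi)^{-1/2}\big(\phi(\eta)^{-1/2}+\phi(\eta')^{-1/2}\big),
$$
so $\phi$ is bounded. $\diamond$

\medskip

We will often use the following consequence of \eqref{kernel}, valid in both spaces:
\begin{equation}\label{product}
K(\xi,\eta)\leq h_\xi(p)h_\eta(p),\qquad\hbox{with equality if }p\in(\xi\eta).
\end{equation}

\medskip

\subsection{Convex functions}

A continuous function $\phi$ is {\it $\mathcal F(-1)$-convex} if along each unit speed geodesic $(p_t)_{0\leq t\leq T}$,
\begin{equation}\label{fconvex}
\phi(p_t)\sinh T\leq\phi(p_0)\sinh(T-t)+\phi(p_T)\sinh t.
\end{equation}
Positive functions with this property are convex in the usual sense. The CAT(-1) inequality says that $\cosh d(\cdot,q)$ is $\mathcal F(-1)$-convex. Letting $q\to\xi$ shows that $h_\xi$ is $\mathcal F(-1)$-convex on each of $X$ and $Y$. The property passes to positive linear combinations and to continuous suprema.

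\medskip

\begin{lemma}\label{rays} Let $\xi,\zeta\in Z$, let $p,q$ be points of the same space, and let $p_t$ be the point of $[p,\xi)$ at distance $t$ from $p$. Then
\begin{align}
h_\zeta(p_t)&\leq e^{-t}h_\zeta(p)+2\sinh t\,\frac{K(\xi,\zeta)}{h_\xi(p)},\label{rayh}\\
\cosh d(p_t,q)&\leq e^{-t}\cosh d(p,q)+\sinh t\,\frac{h_\xi(q)}{h_\xi(p)}.\label{rayd}
\end{align}
If $\zeta\neq\xi$ and $z$ is a point of the geodesic $(\xi\zeta)$ in the space containing $q$, then
\begin{equation}\label{line}
2\cosh d(z,q)\leq\frac{h_\xi(q)}{h_\xi(z)}+\frac{h_\zeta(q)}{h_\zeta(z)}.
\end{equation}
\end{lemma}

\medskip

\noindent{\bf Proof:} Letting $T\to\infty$ in \eqref{fconvex} gives
$$
\phi(p_t)\leq e^{-t}\phi(p)+2\sinh t\,\lim_{T\to\infty}e^{-T}\phi(p_T)
$$
whenever the limit exists. For $\phi=h_\zeta$ we have $e^{-T}h_\zeta(p_T)=h_\zeta(p)e^{-2(p_T|\zeta)_p}$, which tends to $h_\zeta(p)\rho_p(\xi,\zeta)^2=K(\xi,\zeta)/h_\xi(p)$. For $\phi=\cosh d(\cdot,q)$ the limit is $\frac12h_\xi(q)/h_\xi(p)$. This proves \eqref{rayh} and \eqref{rayd}. For \eqref{line}, apply \eqref{rayd} to the point $p\in[z,\zeta)$ at distance $t$ from $z$, for which $p_t=z$, and let $t\to\infty$. $\diamond$

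\medskip

\begin{lemma}\label{minimum} Let $\phi$ be an $\mathcal F(-1)$-convex function on a CAT(-1) space with $m=\inf\phi>0$. Then $\phi$ attains its infimum at a unique point $p$, and $\phi(q)\geq m\cosh d(p,q)$ for all $q$.
\end{lemma}

\medskip

\noindent{\bf Proof:} Applying \eqref{fconvex} at the midpoint of $[q,q']$ gives
$$
2m\cosh(d(q,q')/2)\leq\phi(q)+\phi(q').
$$
Hence minimizing sequences are Cauchy, and there is a unique minimum point $p$. If $T=d(p,q)>0$, then \eqref{fconvex} gives $m\sinh T\leq m\sinh(T-t)+\phi(q)\sinh t$ for $0\leq t\leq T$, with equality at $t=0$. Differentiating at $t=0$ gives $\phi(q)\geq m\cosh T$. $\diamond$

\medskip

\section{The circumcenter extension of a Moebius embedding}

\medskip

For $x\in X$ and $y\in Y$ we define
$$
E(x,y):=\sup_{\xi\in Z}\frac{h_\xi(y)}{h_\xi(x)},\qquad D(x,y):=\log E(x,y).
$$
By Lemma \ref{normalize} these are finite and do not depend on the basepoint $o$. The function $D$ is $1$-Lipschitz in each variable, and $E(x,\cdot)$ is $\mathcal F(-1)$-convex.

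\medskip

\begin{lemma}\label{basic} Let $x,x'\in X$, $y\in Y$ and $\xi\in Z$.

\smallskip

\noindent (1) We have $h_\xi(x)/h_\xi(y)\leq E(x,y)$. In particular $E(x,y)\geq1$.

\smallskip

\noindent (2) We have $d(x,x')\leq D(x,y)+D(x',y)$.

\smallskip

\noindent (3) If $y_t$ is the point of $[y,\xi)$ at distance $t$ from $y$, then
\begin{equation}\label{rayY}
E(x,y_t)\leq e^{-t}E(x,y)+2\sinh t\,\frac{h_\xi(x)}{h_\xi(y)}.
\end{equation}
\end{lemma}

\medskip

\noindent{\bf Proof:} (1) Let $\eta$ be an antipode of $\xi$ at $x$. By \eqref{product}, $h_\xi(x)h_\eta(x)\leq h_\xi(y)h_\eta(y)$. Thus $h_\xi(x)/h_\xi(y)\leq h_\eta(y)/h_\eta(x)\leq E(x,y)$.

\smallskip

(2) Prolong $[x,x']$ to a ray $[x,\zeta)$. By (1), $e^{d(x,x')}=h_\zeta(x)/h_\zeta(x')\leq E(x,y)E(x',y)$.

\smallskip

(3) Take $p=y$ in \eqref{rayh}, divide by $h_\zeta(x)$, use $K(\xi,\zeta)\leq h_\xi(x)h_\zeta(x)$, and take the supremum over $\zeta$. $\diamond$

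\medskip

\begin{definition} For $x\in X$ let $F(x)\in Y$ be the minimum point of $E(x,\cdot)$, and put $r(x)=D(x,F(x))$. We call $F$ the circumcenter extension of $f$.
\end{definition}

\medskip

The point $F(x)$ exists and is unique by Lemma \ref{minimum}. In the setting of Theorem \ref{biswasthm} this is the map of \cite{biswas15} and \cite{biswas24}. Since $E(x,y)$ is determined by $\rho_x$ and $\rho_y$ through \eqref{ratio}, the map $F$ is natural. Lemma \ref{minimum} also gives
\begin{equation}\label{strong}
E(x,y)\geq e^{r(x)}\cosh d(F(x),y)\qquad\hbox{for all }y\in Y.
\end{equation}

\medskip

\begin{prop}\label{jung} For all $x\in X$ we have $e^{2r(x)}\leq2$. If $Y$ has dimension at most $n$, then $e^{2r(x)}\leq2n/(n+1)$.
\end{prop}

\medskip

\noindent{\bf Proof:} We take $o=x$, so that $h_\xi(x)=1$ for all $\xi$ and $K\leq1$. For any $\xi\in Z$, \eqref{strong} and \eqref{rayY} along the ray $[F(x),\xi)$ give
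$$
e^{r(x)}\cosh t\leq e^{r(x)}e^{-t}+2\sinh t/h_\xi(F(x)).
$$
Hence $e^{r(x)}h_\xi(F(x))\leq2$. Taking the supremum over $\xi$ proves the first assertion.

\medskip

\noindent{\bf Claim.} If $\xi_1,\dots,\xi_k\in Z$ and $k\leq n+1$, then $m:=\inf_{y\in Y}\max_ih_{\xi_i}(y)$ satisfies $m^2\leq2n/(n+1)$.

\medskip

\noindent{\bf Proof of Claim:} We may assume $m>0$, so the infimum is attained at a point $y_0$. Since the $h_{\xi_i}$ are convex, the set
$$
\{v\in\mathbb R^k:\hbox{for some }y\in Y,\ h_{\xi_i}(y)\leq v_i\hbox{ for all }i\}
$$
is convex. It is disjoint from the open convex set $\{v:v_i<m\hbox{ for all }i\}$. Separating the two sets gives weights $w_i\geq0$ with sum $1$ such that $\psi=\sum_iw_ih_{\xi_i}\geq m$ on $Y$. It follows that $\psi(y_0)=m$, and that $h_{\xi_j}(y_0)=m$ whenever $w_j>0$.

\medskip

Choose $j$ with $w_j\geq1/k$, and let $y_t$ run along $[y_0,\xi_j)$. By Lemma \ref{minimum}, \eqref{rayh} and $K(\xi_j,\xi_j)=0$,
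$$
m\cosh t\leq\psi(y_t)\leq me^{-t}+2(1-w_j)\sinh t/m.
$$
Thus $m^2\leq2(1-w_j)\leq2n/(n+1)$, which proves the Claim.

\medskip

Now suppose that $Y$ has dimension at most $n$, and let $b>\sqrt{2n/(n+1)}$. The sets $H_\xi=\{y\in Y:h_\xi(y)\leq b\}$ are closed and convex, and by the Claim any $n+1$ of them meet. We use two forms of Helly's theorem. First, in a CAT(0) space of dimension at most $n$, a finite family of convex sets has a common point if any $n+1$ of its members do \cite[Theorem 1.1]{ivanov}. Second, in a complete CAT(0) space, a family of bounded closed convex sets has a common point if every finite subfamily does (see the section on Helly's theorem in \cite{akp}). By \eqref{line}, $H_\xi\cap H_\zeta$ is bounded for $\xi\neq\zeta$. Hence all the sets $H_\xi$ have a common point, and $e^{r(x)}\leq b$. $\diamond$

\medskip

\begin{lemma}\label{boundary} If $G:X\to Y$ is a quasi-isometric embedding and $D(x,G(x))$ is bounded, then the boundary map of $G$ is $f$.
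\end{lemma}

\medskip

\noindent{\bf Proof:} Let $C$ be a bound for $D(x,G(x))$, and let $x_t$ run along a ray $[x_0,\xi)$. By Lemma \ref{basic}(1), $B(\xi,G(x_0),G(x_t))\geq t-2C$. Therefore
$$
(G(x_t)|\xi)_{G(x_0)}=\tfrac12\big(d(G(x_0),G(x_t))+B(\xi,G(x_0),G(x_t))\big)\geq t-2C,
$$
so $G(x_t)$ converges to $f(\xi)$. $\diamond$

\medskip

\noindent{\bf Proof of Theorem \ref{embedthm}:} Let $x,x'\in X$, labelled so that $r(x')\leq r(x)$. By \eqref{strong},
$$
e^{r(x)}\cosh d(F(x),F(x'))\leq E(x,F(x'))\leq e^{d(x,x')+r(x')}.
$$
Thus $\cosh d(F(x),F(x'))\leq e^{d(x,x')}$. Hence $F$ is continuous and $d(F(x),F(x'))\leq d(x,x')+\log2$. On the other hand, Lemma \ref{basic}(2) gives
\begin{equation}\label{lower}
d(x,x')\leq r(x)+D(x',F(x))\leq d(F(x),F(x'))+r(x)+r(x').
\end{equation}
By Proposition \ref{jung}, $F$ is a $(1,\log2)$-quasi-isometric embedding, and it extends $f$ by Lemma \ref{boundary}. Finally, \eqref{ratio} and Lemma \ref{basic}(1) show that $f:(\partial X,\rho_x)\to(\partial Y,\rho_{F(x)})$ is $e^{r(x)}$-bi-Lipschitz, so the last assertion also follows from Proposition \ref{jung}. $\diamond$

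\medskip

\section{Almost isometric extension of Moebius homeomorphisms}

\medskip

In this section $f$ is a homeomorphism and both spaces are geodesically complete. Lemma \ref{basic}(1) then holds with $X$ and $Y$ exchanged, and the two versions together give
\begin{equation}\label{symmetric}
E(x,y)=\sup_{\xi\in Z}\frac{h_\xi(x)}{h_\xi(y)}.
\end{equation}
So the maps $f$ and $f^{-1}$ define the same function $E$, and all of section 3 holds with the two spaces exchanged. In particular
\begin{equation}\label{triangleY}
d(y,y')\leq D(x,y)+D(x,y'),
\end{equation}
and if $x_t$ is the point of $[x,\xi)$ at distance $t$ from $x$, then
\begin{equation}\label{rayX}
E(x_t,y)\leq e^{-t}E(x,y)+2\sinh t\,\frac{h_\xi(y)}{h_\xi(x)}.
\end{equation}
We will use \eqref{rayX} twice, both times as a lower bound for $E(x,y)$.

\medskip

\begin{prop}\label{gap} Let $\epsilon=1/90000$. Then $e^{2r(x)}\leq2/(1+\epsilon)$ for all $x\in X$.
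\end{prop}

\medskip

\noindent{\bf Proof:} Put $a=\sqrt{2/(1+\epsilon)}$, so that
$$
2/a=(1+\epsilon)a,\qquad\sqrt2=a\sqrt{1+\epsilon},\qquad\sqrt\epsilon=1/300.
$$
Suppose that $e^{r(x_0)}>a$ for some $x_0\in X$. We take $o=x_0$, so that $h_\zeta(x_0)=1$ for all $\zeta$ and $K\leq1$, and we put $y_0=F(x_0)$. By Proposition \ref{jung} and \eqref{strong},
\begin{equation}\label{start}
h_\zeta(y_0)\leq\sqrt2\quad(\zeta\in Z),\qquad E(x_0,y)>a\cosh d(y_0,y)\quad(y\in Y).
\end{equation}
By \eqref{symmetric} there is $\eta\in Z$ with $h_\eta(y_0)\leq1/a$. Let $\xi$ be an antipode of $\eta$ at $x_0$. Then $K(\xi,\eta)=1$, so \eqref{product} gives
\begin{equation}\label{xi}
h_\xi(y_0)\geq a.
\end{equation}
Let $x_t$ and $y_t$ be the points at distance $t$ along the rays $[x_0,\xi)$ and $[y_0,\xi)$. We fix $s,T>0$ by
$$
e^s=6,\qquad e^T\cosh T=900\quad(\hbox{that is, }e^{2T}=1799).
$$
We will find a point $z\in Y$ for which $E(x_s,z)$ is both less than $1.37a$ and greater than $1.38a$. Distances will be estimated with the inequality $d^2\leq2\cosh d-2$.

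\medskip

\noindent{\bf Step 1.} {\it We have $d(F(x_s),y_s)<0.143$.}

\medskip

Put $y=F(x_s)$ and $\delta=d(y_0,y)$, so that $E(x_s,y)\leq\sqrt2$. The ray $[x_s,\eta)$ passes through $x_0$ at time $s$, and $h_\eta(x_s)=e^s$. Applying \eqref{rayX} to this ray gives
$$
E(x_s,y)\geq e^sE(x_0,y)-2\sinh s\,h_\eta(y).
$$
We have $h_\eta(y)\leq e^\delta/a$. Using \eqref{start} and dividing by $a$, we obtain
$$
\sqrt{1+\epsilon}\geq e^s\cosh\delta-(1+\epsilon)e^\delta\sinh s=\cosh(\delta-s)-\epsilon e^\delta\sinh s.
$$
With $v=e^{\delta-s}$, this implies $v+1/v-35\epsilon v\leq2+\epsilon$, that is, $(v-1)^2\leq35\epsilon v^2+\epsilon v$. If $v\geq1$, it follows that $v-1\leq6\sqrt\epsilon\,v=v/50$. So in all cases $v\leq50/49$, and hence
$$
2e^{-s}\cosh\delta\leq\tfrac{50}{49}+e^{-2s}.
$$
Also $h_\xi(y)\leq\sqrt2\,h_\xi(x_s)=\sqrt2\,e^{-s}$, so $h_\xi(y)/h_\xi(y_0)\leq\sqrt{1+\epsilon}\,e^{-s}$ by \eqref{xi}. Now \eqref{rayd} gives
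$$
2\cosh d(y_s,y)\leq\tfrac{50}{49}+e^{-2s}+(1-e^{-2s})\sqrt{1+\epsilon}\leq2+\tfrac1{49}+\tfrac\epsilon2.
$$
Since $\frac1{49}+\frac\epsilon2<0.143^2$, this proves Step 1.

\medskip

\noindent{\bf Step 2.} {\it Choice of $z$, and the upper bound.}

\medskip

By \eqref{start} and the definition of $E$, there is $\zeta\in Z$ with
\begin{equation}\label{zeta}
h_\zeta(y_T)>a\cosh T.
\end{equation}
Put $k=K(\xi,\zeta)\leq1$. By \eqref{rayh}, \eqref{start} and \eqref{xi}, $a\cosh T<\sqrt2\,e^{-T}+2k\sinh T/a$. Dividing by $a$ gives
$$
\cosh T<(1+\epsilon/2)e^{-T}+(1+\epsilon)k\sinh T.
$$
Thus $(1+\epsilon)k>1-\epsilon/(e^{2T}-1)>1-\epsilon/2$. In particular $\zeta\neq\xi$, and
\begin{equation}\label{kbound}
1/k\leq1+2\epsilon.
\end{equation}
Let $z$ be the point of the geodesic $(\xi\zeta)$ in $Y$ with $h_\xi(z)=h_\xi(y_s)$. By \eqref{product},
\begin{equation}\label{zvalues}
h_\xi(z)=e^{-s}h_\xi(y_0),\qquad h_\zeta(z)=ke^s/h_\xi(y_0).
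\end{equation}
By \eqref{rayh} and \eqref{start},
$$
\frac{h_\zeta(y_s)}{h_\zeta(z)}\leq e^{-2s}\,\frac{h_\zeta(y_0)h_\xi(y_0)}{k}+1-e^{-2s}\leq1+e^{-2s}\Big(\frac2k-1\Big).
$$
Hence \eqref{line} and \eqref{kbound} give $2\cosh d(z,y_s)\leq2+(1+4\epsilon)/36$, so $d(z,y_s)<0.167$. Together with Step 1 this gives $d(z,F(x_s))<0.31$. Since $e^{0.31}<1.364$, we obtain
\begin{equation}\label{upperz}
E(x_s,z)\leq\sqrt2\,e^{0.31}<1.37a.
\end{equation}

\medskip

\noindent{\bf Step 3.} {\it We have $E(x_0,z)>3.163a$.}

\medskip

By \eqref{zeta}, \eqref{zvalues}, \eqref{xi} and $k\leq1$,
$$
e^{d(y_T,z)}\geq\frac{h_\zeta(y_T)}{h_\zeta(z)}>a^2e^{-s}\cosh T=\frac{2e^{-s}\cosh T}{1+\epsilon}.
$$
The right-hand side is greater than $1$, because $\cosh T>21$. Therefore
$$
\cosh d(y_T,z)\geq(1-\epsilon)e^{-s}\cosh T+\frac{e^s}{4\cosh T}.
$$
On the other hand, \eqref{rayd} and \eqref{zvalues} give
$$
\cosh d(y_T,z)\leq e^{-T}\cosh d(y_0,z)+e^{-s}\sinh T.
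$$
We combine the two inequalities and multiply by $e^T$. Since $e^T\cosh T=900$ and $e^T/\cosh T=2-1/900$, we get
$$
\cosh d(y_0,z)\geq e^{-s}-900\,\epsilon\,e^{-s}+\frac{e^s}4\Big(2-\frac1{900}\Big)=3+\frac16-\frac1{300}>3.163.
$$
Step 3 now follows from \eqref{start}.

\medskip

\noindent{\bf Step 4.} {\it The lower bound.}

\medskip

Let $x'$ be the point of the ray $[x_s,\zeta)$ at distance $s$ from $x_s$. By \eqref{product}, $h_\zeta(x_s)\geq k/h_\xi(x_s)=ke^s$. So \eqref{rayd} and \eqref{kbound} give
$$
2\cosh d(x',x_0)\leq1+e^{-2s}+(1-e^{-2s})/k\leq2+2\epsilon.
$$
Thus $d(x',x_0)<0.005$, and by Step 3,
$$
E(x',z)>0.995\cdot3.163a>3.147a.
$$
By \eqref{zvalues} and \eqref{xi} we have $h_\zeta(z)/h_\zeta(x_s)\leq1/a$. Applying \eqref{rayX} to the ray $[x_s,\zeta)$ therefore gives
$$
E(x',z)\leq e^{-s}E(x_s,z)+(1+\epsilon)a\sinh s<\tfrac16E(x_s,z)+2.917a,
$$
since $\sinh s=35/12$. Hence $E(x_s,z)>6(3.147-2.917)a=1.38a$, which contradicts \eqref{upperz}. $\diamond$

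\medskip

\noindent{\bf Proof of Theorem \ref{mainthm}:} By Theorem \ref{embedthm}, the circumcenter extension $F$ is a natural continuous extension of $f$. By \eqref{triangleY},
$$
d(F(x),F(x'))\leq r(x)+D(x,F(x'))\leq d(x,x')+r(x)+r(x').
$$
Together with \eqref{lower}, this gives
$$
|d(F(x),F(x'))-d(x,x')|\leq r(x)+r(x').
$$
The bound in (1) follows from Proposition \ref{gap}, since $\log(1+1/90000)>10^{-5}$. The bound in (2) follows from Proposition \ref{jung}.

\medskip

It remains to show that the image is dense as stated. Given $y\in Y$, Proposition \ref{jung} applied to $f^{-1}$ gives $x\in X$ with $E(x,y)\leq\sqrt2$. Put $\delta=d(F(x),y)$. Then $e^{r(x)}\cosh\delta\leq\sqrt2$ by \eqref{strong}, and $e^\delta\leq\sqrt2\,e^{r(x)}$ by \eqref{triangleY}. Hence $e^\delta\cosh\delta\leq2$, that is, $\delta\leq\frac12\log3$. $\diamond$

\medskip

\section{Trees of hyperbolic spaces}

\medskip

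The examples below were suggested by the equivariant embeddings of trees into infinite-dimensional hyperbolic space found by Burger, Iozzi and Monod \cite{bim}. For one of those embeddings, the hyperbolic cosine of the distance between the images of two vertices is the exponential of their distance in the tree.

\medskip

\noindent{\bf Proof of Theorem \ref{sharpthm}:} Let $\Delta\subset\mathbb H^n$ be a regular $n$-simplex with edge length $L$ and circumradius $\ell$. Two vertices subtend an angle with cosine $-1/n$ at the center, so
$$
\cosh L=\cosh^2\ell+\tfrac1n\sinh^2\ell.
$$
Hence $2\ell-L\to\log\frac{2n}{n+1}$ as $L\to\infty$. We fix $L$ with $2\ell-L>c$.

\medskip

Let $X$ be the regular tree of valence $n+1$ with edges of length $L$. For each vertex $v$, take a copy $(H_v,\Delta_v)$ of $(\mathbb H^n,\Delta)$, and label the vertices of $\Delta_v$ by the edges of $X$ at $v$. Let $c_v$ be the center of $\Delta_v$. For each edge $e=vw$, glue $H_v$ to $H_w$ by identifying the two points labelled $e$, and call the resulting point $p_e$. This gives a proper, geodesically complete space $Y$ of dimension $n$, which is CAT(-1) by the gluing theorem \cite[Chapter II.11]{bridsonhaefliger}.

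\medskip

Let $m_e\in X$ be the midpoint of the edge $e$. Each $p_e$ is a cut point of $Y$, so $d(p_e,p_{e'})=d(m_e,m_{e'})$ for all edges $e,e'$. If a ray of $X$ crosses the edges $e_1,e_2,\dots$, then the points $p_{e_1},p_{e_2},\dots$ lie in order on a ray of $Y$. This defines a map $f:\partial X\to\partial Y$. It preserves Gromov products based at corresponding points $m_e,p_e$, so it is a Moebius embedding, and $h_\xi(m_e)=h_\xi(p_e)$ for all $\xi$ and $e$.

\medskip

Each permutation of the vertices of $\Delta$ is induced by a unique isometry of $\mathbb H^n$. Hence the automorphism group of $X$ acts on $Y$ by isometries, and $f$ is equivariant. The stabilizer of $v$ preserves $H_v$ and has no fixed point there other than $c_v$. It permutes the $n+1$ components of $Y-H_v$ transitively, so it has no fixed point outside $H_v$. Every natural extension of $f$ therefore maps $v$ to $c_v$. For distinct vertices $v,w$ we have
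$$
d(c_v,c_w)=d(v,w)+2\ell-L>d(v,w)+c,
$$
which proves (1).

\medskip

In particular the circumcenter extension maps $v$ to $c_v$. If $e$ is the first edge of $[v,\xi)$, then $h_\xi(v)=e^{L/2}h_\xi(m_e)$ and $h_\xi(c_v)=e^\ell h_\xi(p_e)$. Thus $r(v)=\ell-L/2>c/2$. Given $y\in Y$, there is consequently a $\xi$ with $h_\xi(y)/h_\xi(v)>e^{c/2}$. This ratio is a locally constant function of $\xi$, and $\partial X$ has no isolated points. So \eqref{ratio} gives $\rho_v(\xi,\eta)>e^{c/2}\rho_y(\xi,\eta)$ for $\eta\neq\xi$ close to $\xi$, which proves (2).

\medskip

For the last assertion, replace $Y$ by its closed convex subset $\bigcup_v\Delta_v$, whose boundary is $f(\partial X)$. The same arguments apply. $\diamond$

\medskip

\section{Extensions normalized at a boundary point}

\medskip

We return to a general Moebius embedding $f$, and we fix $\omega\in Z$. We will correct the circumcenter extension so that it preserves the Busemann function of $\omega$. Preserving heights over a boundary point is familiar from extensions of boundary maps in upper half-space and cone models, as in \cite{bonkschramm}. The point here is that the correction increases $E$ only from $\sqrt2$ to $3/2$.

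\medskip

\begin{lemma}\label{height} For every $x\in X$ there is a point $\Phi(x)\in Y$ such that
$$
h_\omega(\Phi(x))=h_\omega(x),\qquad E(x,\Phi(x))\leq\tfrac32,\qquad d(\Phi(x),F(x))\leq\tfrac12\log2.
$$
\end{lemma}

\medskip

\noindent{\bf Proof:} Put $y_0=F(x)$ and $u(\xi)=\log(h_\xi(y_0)/h_\xi(x))$. Suppose $\xi\in Z$ satisfies $\alpha:=u(\xi)\geq0$, and let $y_t$ run along $[y_0,\xi)$. Then $\alpha\leq\frac12\log2$ and $h_\xi(y_\alpha)=h_\xi(x)$. By \eqref{rayY} and Proposition \ref{jung},
$$
E(x,y_\alpha)\leq\sqrt2\,e^{-\alpha}+1-e^{-2\alpha}=\tfrac32-\big(e^{-\alpha}-1/\sqrt2\,\big)^2\leq\tfrac32.
$$
By convexity, $E(x,y_t)\leq\frac32$ for $0\leq t\leq\alpha$.

\medskip

If $u(\omega)\geq0$, take $\xi=\omega$ and $\Phi(x)=y_\alpha$. If $u(\omega)<0$, let $\xi$ be an antipode of $\omega$ at $x$. By \eqref{product} we have $u(\xi)\geq-u(\omega)>0$, and
$$
h_\omega(y_\alpha)\geq K(\omega,\xi)/h_\xi(y_\alpha)=h_\omega(x)>h_\omega(y_0).
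$$
So $h_\omega(y_t)=h_\omega(x)$ for some $t\in[0,\alpha]$, and we take $\Phi(x)=y_t$. $\diamond$

\medskip

For points $p,q$ of the same space and $\zeta\in Z-\{\omega\}$, define positive numbers $\sigma(p,q)$ and $\sigma(p,\zeta)$ by
$$
\sigma(p,q)^2=\frac{e^{d(p,q)}}{h_\omega(p)h_\omega(q)},\qquad\sigma(p,\zeta)^2=\frac{h_\zeta(p)}{h_\omega(p)K(\omega,\zeta)}.
$$

\medskip

\begin{lemma}\label{sigma} We have $|\sigma(p,q)-\sigma(p,\zeta)|\leq\sigma(q,\zeta)$.
\end{lemma}

\medskip

\noindent{\bf Proof:} Attach a new ray at $p$ and another at $q$. The result is a CAT(-1) space, in which the Gromov products of the two new boundary points, based at a point $w$ of the original space, are those of $p$ and $q$. The triangle inequality for its visual metric gives
$$
|e^{-(p|q)_w}-e^{-(p|\zeta)_w}|\leq e^{-(q|\zeta)_w}.
$$
Divide by $h_\omega(w)$ and let $w$ tend to $\omega$ along a ray. Then $h_\omega(w)e^{d(p,w)}\to h_\omega(p)$, similarly for $q$, and $h_\omega(w)h_\zeta(w)\to K(\omega,\zeta)$. Since $e^{-2(p|\zeta)_w}=e^{-d(p,w)}h_\zeta(p)/h_\zeta(w)$, the three terms converge to $\sigma(p,q)$, $\sigma(p,\zeta)$ and $\sigma(q,\zeta)$. $\diamond$

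\medskip

\noindent{\bf Proof of Theorem \ref{largethm}:} Let $\Phi$ be given by Lemma \ref{height}. It is within $\frac12\log2$ of $F$, so it is a $(1,2\log2)$-quasi-isometric embedding, and it extends $f$ by Lemma \ref{boundary}.

\medskip

Let $x,x'\in X$, labelled so that $h_\omega(x)\leq h_\omega(x')$. Put $y=\Phi(x)$, $y'=\Phi(x')$ and $\theta=e^{-d(x,x')/2}$. If $\theta\geq1/7$, then $2\log2<\log\frac32+8\theta$ and we are done. So assume $\theta<1/7$.

\medskip

Let $\zeta$ be an antipode of $\omega$ at $x'$, and put $A=\sigma(x,x')$. By \eqref{product},
$$
\sigma(x',\zeta)=1/h_\omega(x')\leq\theta A.
$$
By Lemma \ref{sigma}, it follows that $(1-\theta)A\leq\sigma(x,\zeta)\leq(1+\theta)A$. Lemmas \ref{height} and \ref{basic}(1) show that the ratios $\sigma(y,\zeta)/\sigma(x,\zeta)$ and $\sigma(y',\zeta)/\sigma(x',\zeta)$ lie between $\sqrt{2/3}$ and $\sqrt{3/2}$. Applying Lemma \ref{sigma} in $Y$, we obtain
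$$
\sqrt{2/3}\,\big(1-\tfrac52\theta\big)A\leq\sigma(y,y')\leq\sqrt{3/2}\,(1+2\theta)A.
$$
Since $\Phi$ preserves $h_\omega$, we have $\sigma(y,y')^2/A^2=e^{d(y,y')-d(x,x')}$. Finally $2\log(1+2\theta)\leq4\theta$, and for $\theta<1/7$,
$$
-2\log\big(1-\tfrac52\theta\big)\leq\frac{5\theta}{1-\frac52\theta}\leq8\theta.
$$
Hence $|d(y,y')-d(x,x')|\leq\log\frac32+8\theta$. $\diamond$

\medskip

\end{document}
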